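\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\sll}{{\mathfrak{sl}}}
\newcommand{\spp}{{\mathfrak{sp}}}

\begin{document}

\title{On the Smallest Dimension of MIMO Lattices with Nonvanishing Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many information symbols a linear space-time code needs if its
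minimum determinant is to stay within a constant factor of the pigeonhole bound
as the rate grows. With $n$ transmit and $m\le n$ receive antennas, the relevant
determinant is the product of the $m$ smallest squared singular values. It is
shown that at minimum delay the answer is $2n^2$ real symbols for every $m\ge2$.
Thus an optimal code must be fully multiplexing even if the receiver has only two
antennas. Savings are possible with one receive antenna or with long delays. For
$m=n$ we find the exact answer for every delay $T$. In particular, a full lattice
of $n\times T$ matrices with nonvanishing determinant exists if and only if $n$
divides $T$, whereas aperiodic codes of positive density exist for all $T\ge n$.
The lower bounds allow arbitrary dispersion matrices, which may depend on the
rate. They are derived from Ratner's orbit closure theorem and are attained by
codes from cyclic division algebras.
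\end{abstract}

\section{Overview}

Most multiple input-multiple output (MIMO) block codes are linear: a codeword is
an integer combination of $N$ dispersion matrices of size $n\times T$ \cite{HH}.
Here $n$ is the number of transmit antennas, $T\ge n$ is the delay, and $N$ is the
number of real information symbols. The minimum determinant of the code governs
its reliability. The number $N$ is the dimension of the lattice in which the
decoder has to search, and one wants it to be small.

For $T=n$, an order in a cyclic division algebra gives a code with $N=2n^2$ and
with the {\it nonvanishing determinant} (NVD) property \cite{BRV}. Such fully
multiplexing codes achieve the diversity-multiplexing tradeoff for any number of
receive antennas \cite{EKPKL}. Hollanti, Lahtonen, Ranto, and Vehkalahti
\cite{HLRV} found the densest orders with a given center. They closed by pointing
to two things that their discriminant bound does not cover: codes that are not
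fully multiplexing, intended for a receiver with $m<n$ antennas, and lattices that
do not come from a division algebra.

The first direction has produced many constructions, e.g.\ \cite{HL,VHO}. A
receiver with $m$ antennas observes only $2mn$ real numbers per block, so it is
natural to hope that about this many symbols suffice. Some families of such codes
are known to lose performance \cite{LV}. This leaves open whether the loss is due
to the constructions or is inherent. A similar question arises for $T>n$. Elia et
al.\ \cite{EKPKL} obtain rectangular codes by deleting rows from a $T\times T$
code, or by placing shorter codes side by side. Unless $n$ divides $T$, these
codes use more than $2nT$ symbols. For matrix lattices without algebraic structure
few general bounds are available; see the discussion in \cite{LSV}.

We answer both questions for the criterion that corresponds to NVD. Tavildar and
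Viswanath \cite{TV} showed that a family of codes is approximately universal for
$m$ receive antennas exactly when the product of the $m$ smallest squared singular
values of its difference matrices meets a pigeonhole bound up to a subpolynomial
factor. We call the family {\it $m$-optimal} if it meets the bound up to a constant
factor. For a full lattice and $m=n$ this is just NVD. Let $N(n,m,T)$ be the least
number of symbols in an $m$-optimal family of linear codes. Counting dimensions
gives $N(n,m,T)\ge 2mT$. Our Main Theorem \ref{main} states that
\[N(n,m,n)=2n^2\qquad\text{for all } 2\le m\le n .\]
So at minimum delay not even one symbol can be saved. For example, a $4\times4$
code for two receive antennas needs $32$ real symbols, not $16$. Neither
hypothesis can be dropped. With one receive antenna and $n$ even, $n^2$ symbols
suffice, and for suitable long delays $N(n,m,T)/T$ tends to $2m$.

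Theorem \ref{delay} evaluates $N(n,n,T)$ for all $2\le n\le T$. The answer equals
$2nT$ only if $n$ divides $T$. For all other delays there is no full NVD lattice at
all, although there are aperiodic NVD codes of positive density. Row deletion is
optimal for $T<2n$. For some longer delays the optimum requires a division algebra
with center $\Q$.

The proofs follow the principle, used by Margulis \cite{Mar} for the Oppenheim
conjecture, that a lattice on which a form avoids small values has a bounded orbit
under the symmetry group of the form. Ratner's theorem \cite{Rat} then produces an
algebraic group over $\Q$. The closest work of this kind known to us is that of Kim
and Oh \cite{KO} on determinants of full lattices of real square matrices. For
$m<n$ the group $SL_n(\C)$ does not preserve the criterion. We obtain a unipotent
group instead by perturbing the channel, an idea familiar from the study of
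expanding translates of curves \cite{Sh2}. The second receive antenna forces all
nonzero elements of its Lie algebra to have the same image. We show that this can
only happen inside a division algebra of index at least $n$.

Our results concern the dimension of a code. We do not determine the best density,
so the question in \cite{HLRV} of whether the discriminant bound itself can be
broken is not settled here.

The paper is organized as follows. Section \ref{prelim} contains the definitions
and the passage from codes to algebraic groups. The lower bound for minimum delay
is proved in Section \ref{mindelay}, and the one for arbitrary delay in Section
\ref{anydelay}. Codes attaining the bounds are built in Section \ref{constr}.
Section \ref{nonlinear} draws consequences for infinite lattices and for nonlinear
codes.

\section{Linear codes, lattices, and anisotropic groups}
\label{prelim}

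Throughout, $1\le m\le n\le T$. The space of complex $n\times T$ matrices is
denoted by $\M_{n\times T}$, the Frobenius norm by $\|X\|$, and the conjugate
transpose by $X^H$. The letters $c,C$ stand for positive constants that do not
depend on the size of the code. Let $D_m(X)$ be the product of the $m$ smallest
eigenvalues of $XX^H$. By eigenvalue interlacing, every $m\times n$ matrix $P$
satisfies
\begin{equation}\label{interlace}
\det(PXX^HP^H)\ge \det(PP^H)\,D_m(X),
\end{equation}
and equality holds for some $P$ with orthonormal rows.

\begin{definition}
For a finite code $\CC\subset\M_{n\times T}$ of diameter $\rho$ put
\[\eta_m(\CC)=|\CC|^{1/T}\rho^{-2m}\min_{X\ne X'\in\CC}D_m(X-X').\]
A sequence of codes $\CC_j$ is {\it $m$-optimal} if $|\CC_j|\to\infty$ and
$\inf_j\eta_m(\CC_j)>0$.
\end{definition}

By the pigeonhole principle, two codewords have first rows within distance
$C\rho|\CC|^{-1/2T}$ of each other. Hence $\eta_m\le\eta_{m-1}\le\dots\le\eta_1\le
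C$. In particular an $m$-optimal sequence is $\ell$-optimal for all $\ell\le m$.

\begin{definition}
A {\it linear code with $N$ symbols} is a set
\[\Bigl\{\sum_{i=1}^N a_iA_i\ \Big|\ a_i\in\Z,\ 0\le a_i<L_i\Bigr\}
\subset\M_{n\times T}\]
in which distinct tuples $(a_i)$ give distinct codewords. We write $N(n,m,T)$ for
the least $N$ such that there is an $m$-optimal sequence of linear codes with $N$
symbols.
\end{definition}

The matrices $A_i$ need not be linearly independent over $\R$. Both they and the
alphabet sizes $L_i$ may change along the sequence. Lemma \ref{expurgate} will show
that shaping or expurgating the codes does not change $N(n,m,T)$.

\begin{exam}\label{order}
Let $d=1$ and $F=\Q$, or $d=2$ and $F=\Q(i)$. For every $\mu$ there is a cyclic
division algebra of index $\mu$ with center $F$ that splits at infinity: take Hasse
invariants $\pm1/\mu$ at two finite primes \cite[\S32]{R}. An order $\OO$ in it is a
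lattice of rank $d\mu^2$, full in the space of real ($d=1$) or complex ($d=2$)
$\mu\times\mu$ matrices, and $|\det Y|\ge1$ for all nonzero $Y\in\OO$. Take $d=2$
and $\mu=n$, let the $A_i$ be a basis of $\OO$, and let all $L_i=L\to\infty$. These
codes are $n$-optimal, so $N(n,m,n)\le2n^2$.
\end{exam}

We first turn a sequence of codes into a single lattice.

\begin{lemma}\label{limit}
Suppose that there is an $m$-optimal sequence of linear codes with $N$ symbols, and
let $1\le\ell\le m$. Then there exist an integer $e\ge0$ with $2\ell T+e\le N$, a
full lattice $\Lambda\subset\M_{\ell\times T}\oplus\R^e$, a real linear map
$\phi:\R^e\to\M_{(n-\ell)\times T}$, and $c>0$ with the following properties. Every
nonzero $(z,u)\in\Lambda$ with $\|u\|<1/2$ satisfies
\begin{equation}\label{lima}
\det(zz^H)\ge c .
\end{equation}
If $\ell=1$ and $m\ge2$, it also satisfies
\begin{equation}\label{limb}
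\|z+q\phi(u)\|\cdot\|w\phi(u)\|\ge c
\end{equation}
for all row vectors $q,w\in\C^{n-1}$ with $\|w\|=1$.
\end{lemma}

\begin{IEEEproof}
Discard the symbols with $L_i=1$ and pass to a subsequence on which the number of
remaining symbols is constant. We call it $N$ again. Scale each code $\CC$ to
diameter one. Let $\pi:\R^N\to\M_{n\times T}$ send the $i$th unit vector to
$(L_i-1)A_i$, so that $\|\pi\|\le\sqrt N$. The lattice
$\Lambda^0=\bigoplus_i(L_i-1)^{-1}\Z$ has covolume between $|\CC|^{-1}$ and
$2^N|\CC|^{-1}$. If $x\in\Lambda^0$ and $0<\|x\|\le1$, then $\pi x$ is a difference
of two distinct codewords.

Let $\pi_\ell x$ consist of the first $\ell$ rows of $\pi x$, and put
$\delta=|\CC|^{-1/2\ell T}$. By $\ell$-optimality and \eqref{interlace}, the first
$\ell$ rows $Y$ of any codeword difference satisfy $\det(YY^H)\ge c\delta^{2\ell}$.
So $\pi_\ell([0,1]^N)$ contains $\delta^{-2\ell T}$ points at mutual distances at
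least $c\delta$. Let $s_1,\dots,s_{2\ell T}$ be the singular values of $\pi_\ell$,
padded with zeros if $N<2\ell T$. Comparing volumes gives $\prod_i(s_i+\delta)\ge
c$. The $s_i$ are bounded above and $\delta\to0$, so they are eventually bounded
below as well. In particular $e=N-2\ell T\ge0$.

Identify $\ker\pi_\ell$ isometrically with $\R^e$. Map $x\in\R^N$ to $(z,u)$, where
$z=\delta^{-1}\pi_\ell x$ and $u$ is the orthogonal projection of $x$ to
$\ker\pi_\ell$. The image $\Lambda_j$ of $\Lambda^0$ has covolume between two
positive constants, and $\|x-u\|\le C\delta\|z\|$. Thus \eqref{lima} holds for the
nonzero points of $\Lambda_j$ with $\|u\|\le1/2$ and $\|z\|\le c/\delta$. The
lattices $\Lambda_j$ therefore have no short vectors. By Mahler's compactness
criterion a subsequence converges to a lattice $\Lambda$, which inherits
\eqref{lima}.

Let $\phi_j(u)$ consist of the last $n-\ell$ rows of $\pi u$. We may assume that
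$\phi_j\to\phi$. The last $n-\ell$ rows of $\pi x$ are
$X'=\phi_j(u)+O(\delta\|z\|)$. For $\ell=1$ and $m\ge2$, apply \eqref{interlace} to
the $2\times n$ matrix $P$ with rows $(1,\delta q)$ and $(0,w)$. As
$\det(PP^H)\ge1$, Hadamard's inequality and $2$-optimality give
\[\|\delta z+\delta qX'\|^2\,\|wX'\|^2\ge D_2(\pi x)\ge c\delta^2 .\]
Dividing by $\delta^2$ and passing to the limit proves \eqref{limb}.
\end{IEEEproof}

The next proposition is the only input from dynamics. A semisimple group over a
field is {\it anisotropic} if it contains no nontrivial torus split over that
field.

\begin{proposition}\label{ratner}
Let $\Lambda\subset\R^N$ be a full lattice, and give $\R^N$ the rational structure
$\Q\Lambda$. Let $\mathcal H\subset SL_N(\R)$ be a closed connected subgroup
generated by unipotent one-parameter subgroups, and let $\mathbf S$ be the smallest
algebraic $\Q$-subgroup of $SL_N$ containing $\mathcal H$. Suppose that $\|gx\|\ge
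c$ for all $g\in\mathcal H$ and all nonzero $x\in\Lambda$. Then the quotient
$\mathbf G$ of $\mathbf S$ by its unipotent radical is semisimple and anisotropic
over $\Q$.
\end{proposition}

\begin{IEEEproof}
By Ratner's theorem \cite{Rat}, in the form given in \cite[Prop.~3.2]{Sh1}, the
radical of $\mathbf S$ is unipotent and the closure of $\mathcal H\Lambda$ in the
space of lattices is $\mathbf S(\R)^\circ\Lambda$. So $\|sx\|\ge c$ for all
$s\in\mathbf S(\R)^\circ$ and all nonzero $x\in\Lambda$. A nontrivial $\Q$-split
torus of $\mathbf G$ would lift to $\mathbf S$. It would have an eigenvector in
$\Lambda$ with a nontrivial weight, and would contract this vector to zero.
\end{IEEEproof}

The unipotent radical acts trivially on the factors of a composition series of the
$\mathbf S$-module $\Q\Lambda$. These factors are therefore $\mathbf G$-modules.

For the rest of this section let $\mathbf G$ be any anisotropic semisimple group
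over $\Q$, and $M$ a finite dimensional representation of it over $\Q$. Write the
complexified Lie algebra as a sum of simple ideals, $\g_\C=\bigoplus_v\g_v$. Complex
conjugation permutes the indices $v$, and we call $v$ {\it real} if $\bar v=v$. The
ideal $\g_v$ belongs to a simply connected, absolutely almost simple group $\mathbf
G_v$ defined over a number field $F_v\subset\C$. This group is anisotropic over
$F_v$, because its restriction of scalars to $\Q$ is isogenous to a normal subgroup
of $\mathbf G$. For a nontrivial irreducible $\g_v$-module $W$, let $M(v,W)\cong
W^{k(v,W)}$ be the $W$-isotypic component of $M_\C$.

\begin{lemma}\label{mult}
(a) Let $\g_v=\sll(W)$. If $\mathbf G_v$ is of inner type, then $\dim W$ divides
$k(v,W)$ and $M(v,W)$ is defined over $F_v$. If it is of outer type, then
$W^*\not\cong W$ and $k(v,W^*)=k(v,W)$.

(b) If $\g_v=\spp(W)$, then $k(v,W)$ is even.
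\end{lemma}

\begin{IEEEproof}
We use the classification of forms of the classical groups and of their
representations \cite[\S\S26--27]{KMRT}. An anisotropic inner form of $SL(W)$ is the
norm one group of a division algebra over $F_v$ of index $\mu=\dim W$. Its
irreducible representation over $F_v$ that contains $W$ becomes $W^\mu$ over $\C$.
For an outer form, the Galois group over $F_v$ interchanges $W$ and $W^*$. A form
of $Sp(W)$ is the symplectic group of a central simple algebra of exponent at most
two, whose index divides $k(v,W)$. If the index were odd, the algebra and the group
would be split.
\end{IEEEproof}

Both of our applications involve elements of square zero.

\begin{lemma}\label{onefactor}
Suppose that $x=\sum_vx_v\in\g_\C$ acts on $M_\C$ with square zero. Call $v$
{\rm active} if $x_v\ne0$. Then at most one active ideal acts nontrivially on each
irreducible $\g_\C$-constituent of $M_\C$. Hence the sum of the spaces $M(v,W)$
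with $v$ active is direct, and on $M(v,W)$ all other active ideals act trivially.
\end{lemma}

\begin{IEEEproof}
A constituent is a tensor product $\bigotimes_vW_v$ of irreducible $\g_v$-modules.
Split each $\mathrm{End}(W_v)$ into scalars and matrices of trace zero. The
component of $x^2$ that is traceless in two given factors $v\ne v'$ and scalar in
the others is $2x_v\otimes x_{v'}$. It must vanish, and $\g_v$ acts faithfully on
$W_v$ unless $W_v$ is trivial.
\end{IEEEproof}

Suppose that a nonzero element $x$ of a complex simple Lie algebra has square zero
on a nontrivial irreducible module $W$. By the Jacobson--Morozov theorem it lies in
an $\sll_2$-triple $(x,h,y)$. The module $W$ is then the sum of the eigenspaces
$W_1,W_0,W_{-1}$ of $h$. The image of $x$ is $W_1$ and its kernel is $W_1\oplus W_0$.

\begin{lemma}\label{AC}
In this situation let the Lie algebra be $\sll(Y)$ or $\spp(Y)$, with $\dim Y=\mu$.
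Then either $W$ is $Y$ or $Y^*$, or $W$ is the $i$th fundamental module with $2\le
i\le\mu-2$ and the eigenvalues of $h$ on $Y$ are $1,0,\dots,0,-1$.
\end{lemma}

\begin{IEEEproof}
The eigenvalues $h_1\ge\dots\ge h_\mu$ of $h$ on $Y$ are integers, symmetric about
zero, with $h_1\ge1$. The $i$th fundamental weight takes the value
$h_1+\dots+h_i$ on $h$. This is at least $h_1$, and it is at least $h_1+h_2$ if
$2\le i\le\mu-2$. The highest weight of $W$ takes the value $1$, and the claim
follows.
\end{IEEEproof}

We also need two classical facts about complex simple Lie algebras.

(F1) Only $\sll_\mu$ with $\mu\ge3$ has a nonzero invariant cubic form. This is read
off the table of degrees of the basic invariants \cite[\S3.7]{Hum}.

(F2) Outside the types $A$ and $C$, every module has even Dynkin index \cite{Dyn}.
The index is multiplied by an integer on restriction to a subalgebra $\sll_2$. So if
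the restriction is a sum of trivial modules and $a$ two-dimensional ones, then $a$
is even.

\section{Dimension bound for minimum delay codes}
\label{mindelay}

The following lemma singles out the special linear groups.

\begin{lemma}\label{constant}
Let $W$ be a nontrivial irreducible module of a complex simple Lie algebra
$\mathfrak k$. Let $\mathfrak a\subset\mathfrak k$ be a subspace of dimension at
least two. Suppose that all nonzero elements of $\mathfrak a$ have the same image
$I\subset W$, and that $\mathfrak aI=0$. Then $\mathfrak k=\sll(W)$, and the nonzero
elements of $\mathfrak a$ do not all have the same kernel.
\end{lemma}

\begin{IEEEproof}
Take linearly independent $x,x'\in\mathfrak a$ and a triple $(x,h,y)$, so that
$I=W_1$. Since $x'$ maps $W$ into $W_1$ and kills $W_1$, its decomposition into
eigenvectors of $\mathrm{ad}\,h$ is $x'=x_1+x_2$. Here $x_1$ maps $W_0$ to $W_1$,
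$x_2$ maps $W_{-1}$ to $W_1$, and each is zero on the other two eigenspaces.

If $x_1=0$, then $x$ and $x'$ are both given by isomorphisms $W_{-1}\to W_1$. Some
nontrivial linear combination of them is singular and has a smaller image, which is
excluded. So $x_1\ne0$, and $\ker x'\ne\ker x$.

The trace form of $W$ is nondegenerate, so $\tr(x_1y_1)\ne0$ for some
$y_1\in\mathfrak k$. On $W$ we have $hx_1=x_1$ and $x_1h=0$. Therefore
\[\tr(hx_1y_1+hy_1x_1)=\tr(x_1y_1)\ne0 .\]
The left side is a multiple of the polarization of the invariant cubic form
$\xi\mapsto\tr(\xi^3)$. By (F1), $\mathfrak k=\sll(Y)$ for some $Y$.

By Lemma \ref{AC} it remains to exclude $W=\bigwedge^iY$ with $2\le i\le\dim Y-2$. In
that case $Y=\C f_1\oplus Y_0\oplus\C f_{-1}$ according to the eigenvalues of $h$.
There are $f_0\in Y_0$ and $\lambda\in Y_0^*$ such that $x_1f_{-1}=f_0$ and
$x_1f=\lambda(f)f_1$ for $f\in Y_0$. For $\omega\in\bigwedge^{i-1}Y_0$ the vector
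$f_{-1}\wedge\omega$ lies in $W_{-1}$, so
\[0=x_1(f_{-1}\wedge\omega)=f_0\wedge\omega+f_{-1}\wedge f_1\wedge\iota_\lambda\omega,\]
where $\iota_\lambda$ is contraction. The two terms vanish separately. As
$1\le i-1<\dim Y_0$, this forces $f_0=0$ and $\lambda=0$, contradicting $x_1\ne0$.
\end{IEEEproof}

\begin{thm}[Main Theorem]\label{main}
For all $2\le m\le n$ we have $N(n,m,n)=2n^2$.
\end{thm}

\begin{IEEEproof}
The upper bound is Example \ref{order}. For the lower bound let an $m$-optimal
sequence with $N$ symbols and $T=n$ be given. If $n=2$, then $N\ge8$ by Lemma
\ref{limit} with $\ell=2$. So let $n\ge3$, and apply Lemma \ref{limit} with $\ell=1$.
We get a lattice $\Lambda\subset\C^n\oplus\R^e$ satisfying \eqref{limb}. Put
$Z=\C^n\oplus0$ and
\[\nu_q(z,u)=(q\phi(u),0)\qquad(q\in\C^{n-1}).\]
These maps have image in $Z$ and kill $Z$, so the maps $1+\nu_q$ form a unipotent
group. By \eqref{limb} it satisfies the hypothesis of Proposition \ref{ratner}. Let
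$\mathbf S$ and $\mathbf G$ be the resulting groups.

{\it Step 1: invariant rational subspaces.} Let $Y$ be a real subspace that is
spanned by lattice points and invariant under $\mathbf S$. We claim that
\begin{equation}\label{onto}
\nu_w(Y)=Y\cap Z\qquad\text{for every }w\ne0 .
\end{equation}
The inclusion $\nu_w(Y)\subset Y\cap Z$ is clear. Let $\|w\|=1$ and $s\ge1$. By
\eqref{limb} with $q=0$, the symmetric convex body
\[\{(z,u)\in Y\ |\ \|z\|\le s,\ \|w\phi(u)\|\le c/(2s),\ \|u\|\le1/4\}\]
contains no nonzero lattice point. By Minkowski's theorem its volume is bounded
independently of $s$. On the other hand, the body contains a box with
$\dim(Y\cap Z)$ sides of order $s$, with $\dim\nu_w(Y)$ sides of order $1/s$, and
with the remaining sides of order $1$. Hence $\dim\nu_w(Y)\ge\dim(Y\cap Z)$, which
proves \eqref{onto}. Since $\nu_{iw}=i\nu_w$, it also follows that $Y\cap Z$ is a
complex subspace of $Z$.

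{\it Step 2: a space of maps with constant image.} In a composition series of
$\Q\Lambda$ under $\mathbf S$, take the first term whose real span $Y$ meets $Z$
nontrivially. Let $M$ be its quotient by the preceding term. This is a $\mathbf
G$-module with $\dim M\le N$, and $Z'=Y\cap Z$ embeds in $M_\R$. We keep the name
$\nu_w$ for the image of $\nu_w$ in the Lie algebra of $\mathbf G$.

The complex structure of $Z'$ splits $Z'\otimes_\R\C$ into its eigenspaces $Z_1$ and
$Z_2=\overline{Z_1}$, with $1\le\dim Z_1\le n$. In $\g_\C$ put
\[\alpha_w=\tfrac12(\nu_w-i\,\nu_{iw}).\]
The map $w\mapsto\alpha_w$ is complex linear. On $M_\C$, the operator $\alpha_w$ is
$\nu_w$ followed by the projection to $Z_1$. By \eqref{onto}, for every $w\ne0$ the
image of $\alpha_w$ is $Z_1$ and that of $\bar\alpha_w$ is $Z_2$. Both kill
$Z_1\oplus Z_2$.

Let $\mathfrak u$ be the span of all the $\alpha_w$ and $\bar\alpha_w$. Apply Lemma
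\ref{onefactor} to a generic element of $\mathfrak u$. The active $v$ are those for
which the projection of $\mathfrak u$ to $\g_v$ is nonzero, and their set is stable
under conjugation. On $M(v,W)$ with $v$ active, $\mathfrak u$ acts through $\g_v$
alone.

Choose $(v,W)$ such that some $\alpha_w$ is nonzero on $M(v,W)$, and put
$k=k(v,W)$ and $\mu=\dim W$. This component has an invariant complement, so the
image of $\alpha_w$ on it is $Z_1\cap M(v,W)$ for every $w\ne0$. Consequently the
$\g_v$-components of the $\alpha_w$ form a space of dimension $n-1\ge2$, whose
nonzero elements have a common image $I\ne0$ on $W$ and kill it. By Lemma
\ref{constant}, $\g_v=\sll(W)$ and their kernels on $W$ are not all the same.

{\it Step 3: the division algebra.} Suppose that $\mathbf G_v$ is of outer type.
Then $M(v,W^*)\ne0$ by Lemma \ref{mult}. The argument just given shows that the
$\alpha_w$ with $w\ne0$ have a common image on $W^*$. This means that they have a
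common kernel on $W$, a contradiction. So $\mathbf G_v$ is of inner type, and
$k\ge\mu$ by Lemma \ref{mult}. Therefore
\begin{equation}\label{upper}
\mu\le k\dim I\le\dim Z_1\le n .
\end{equation}

Let $I'$ be the common image on $W$ of the $\bar\alpha_w$, $w\ne0$. It is killed by
all the $\alpha_w$, and $I\cap I'=0$ because $Z_1\cap Z_2=0$. Fix a nonzero linear
form $\lambda$ on $I$. Then $w\mapsto\lambda\circ\alpha_w$ is an injective linear map
from $\C^{n-1}$ to the dual of $W/(I\oplus I')$. Hence
\[\mu\ge n-1+\dim I+\dim I' .\]
Together with \eqref{upper} this gives $\mu=n$ and $I'=0$. If $v$ were real, the
$\g_v$-component of $\bar\alpha_w$ would be the conjugate of that of $\alpha_w$, and
$I'$ would be nonzero. So $\bar v\ne v$. By Lemma \ref{onefactor}, $M(v,W)$ and its
complex conjugate intersect trivially. We conclude that $N\ge2k\mu\ge2n^2$.
\end{IEEEproof}

For a fixed lattice the theorem reads as follows.

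\begin{corollary}\label{fixed}
Let $2\le m\le n$, and let $\mathbf L\subset\M_{n\times n}$ be any lattice of rank
$N$ with $0<N<2n^2$. Then
\[\min\{D_m(X)\ |\ X\in\mathbf L,\ 0<\|X\|\le R\}=o(R^{2m-N/n})\qquad(R\to\infty).\]
\end{corollary}

\begin{IEEEproof}
Fix a basis of $\mathbf L$ and take all $L_i=\lfloor cR\rfloor$, with $c$ so small
that the code has diameter at most $R$. If the claim failed along a sequence of
radii, these codes would be $m$-optimal.
\end{IEEEproof}

\section{Dimension bound for arbitrary delay}
\label{anydelay}

We now take $m=n\ge2$ and let the delay vary.

\begin{definition}
A triple $(d,\mu,a)$ of positive integers is {\it admissible} if $d\in\{1,2\}$ and
$d\mu\ge2na$. Its {\it length} is $a\mu$ and its {\it dimension} is $d\mu^2$. Let
$\Phi(n,T)$ be the smallest total dimension of a list of admissible triples of total
length $T$.
\end{definition}

\begin{lemma}\label{values}
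Let $r$ be the remainder of $T$ on division by $n$.

(a) If $r=0$, then $\Phi(n,T)=2nT$.

(b) If $T<2n$, then $\Phi(n,T)=2T^2$.

(c) If $r\ne0$, then $2nr+1\le\Phi(n,T)-2nT\le2nr+2r^2$. The lower bound is attained
whenever $T\ge r(2nr+1)$.
\end{lemma}

\begin{IEEEproof}
For an admissible triple write $\mu=2na/d+s$ with $s\ge0$. Its length is congruent to
$as$ modulo $n$, and its dimension exceeds $2n$ times its length by $2nas+ds^2$.
Summing over a list gives the lower bounds in (a) and (c). For the upper bounds use
copies of $(2,n,1)$, together with one triple $(2,n+r,1)$ or $(1,2nr+1,r)$ if
$r\ne0$. Every admissible triple has length at least $n$, and at least $2n$ unless
$d=2$ and $a=1$. This proves (b).
\end{IEEEproof}

\begin{thm}\label{delay}
For all $2\le n\le T$ we have $N(n,n,T)=\Phi(n,T)$.
\end{thm}

\begin{IEEEproof}
The upper bound is Proposition \ref{build} below. For the lower bound apply Lemma
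\ref{limit} with $\ell=n$. We may assume that $N=2nT+e$. The group $\mathcal
H=SL_n(\C)$ acts by $g(z,u)=(gz,u)$ and preserves \eqref{lima}, so Proposition
\ref{ratner} applies. Let $M$ be the sum of the composition factors of $\Q\Lambda$
under $\mathbf S$. The complexified Lie algebra of $\mathcal H$ is
$\h=\h_1\oplus\h_2$, two copies of $\sll_n$ interchanged by conjugation. It maps to
$\g_\C$. Since $\h$ is semisimple,
\begin{equation}\label{module}
M_\C\cong E_1^T\oplus E_2^T\oplus\C^e
\end{equation}
as an $\h$-module, where $E_j$ is the standard module of $\h_j$ and $\C$ is trivial.

Let $(x,h,y)$ be the triple in $\h$ with $x=e_{1n}$ and
$h=\mathrm{diag}(1,0,\dots,0,-1)$ in both factors. Then $x^2=0$ on $M_\C$, and $v$ is
active in the sense of Lemma \ref{onefactor} exactly when $\h\to\g_v$ is nonzero.
From now on $(v,W)$ ranges over the pairs with $v$ active and $k=k(v,W)>0$. By
\eqref{module} and Lemma \ref{onefactor},
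\[W\cong E_1^a\oplus E_2^b\oplus\C^t\qquad(a+b\ge1)\]
as an $\h$-module, and
\begin{equation}\label{count}
T=\sum ka,\qquad e\ge\sum kt,\qquad N\ge\sum k\dim W .
\end{equation}
Complex conjugation permutes the pairs. It preserves $k$ and $t$, and interchanges
$a$ and $b$.

We call $(v,W)$ {\it exceptional} if it falls under the second alternative of Lemma
\ref{AC}. In that case $h$ has eigenvalues $1,0,\dots,0,-1$ on $Y$, so $Y$ has exactly
one nontrivial $\h$-constituent. Every fundamental weight of $\h$ takes the value $1$
on $h$, so this constituent is some $\bigwedge^lE_j$. The eigenvalue $1$ has
multiplicity $\binom{n-2}{l-1}$ on it, so $l=1$ or $l=n-1$. Thus
\begin{equation}\label{exc}
Y\text{ or }Y^*\ \cong\ E_j\oplus\C^{\mu-n}.
\end{equation}
Only one of $\h_1,\h_2$ acts, and hence $v$ is not real.

{\it The case $n\ge3$.} The cubic form $\tr_W(\xi^3)$ is nonzero on $\h$. By (F1),
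$\g_v=\sll(Y)$. Suppose that the pair is exceptional. Replacing $Y$ by its dual if
necessary, we have $Y\cong E_j\oplus\C^{\mu-n}$ and $W=\bigwedge^iY$ with $2\le
i\le\mu-2$. Then $W$ contains $\bigwedge^lE_j$ for $l=\min(i,n-1)$. As $2\le l\le
n-1$, this contradicts \eqref{module}. So $\g_v=\sll(W)$.

The module $W^*$ contains some $E_j^*$, which does not occur in \eqref{module}. By
Lemma \ref{mult}, $\mathbf G_v$ is of inner type and $\mu=\dim W$ divides $k$. If $v$
is real, then $M(v,W)$ is stable under conjugation, so $a=b$ and $\mu\ge2na$. The
pair then contributes to the first and last sums in \eqref{count} the length and the
dimension of $k/\mu$ copies of the admissible triple $(1,\mu,a)$. If $v$ is not real,
then $\mu\ge n(a+b)$, and the pair and its conjugate together contribute those of
$k/\mu$ copies of the admissible triple $(2,\mu,a+b)$. Hence $N\ge\Phi(n,T)$.

{\it The case $n=2$.} By Lemma \ref{values}, we must show that $e\ge5$ for odd $T$,
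and that $e\ge6$ for $T=3$. So let $T$ be odd. If $\g_v=\sll(W)$ is of outer type,
then $W$ and $W^*$ have the same $k$ and $a$, and together contribute an even number
to $T$. So some other pair has $ka$ odd. By (F2), its $\g_v$ is of type $A$ or $C$.
By Lemmas \ref{mult} and \ref{AC}, either $\g_v=\sll(W)$ is of inner type or the
pair is exceptional.

In the first case $\mu=2a+2b+t$ divides $k$. So $\mu$ is odd, $\mu\ge3$, and $t\ge1$.
If $v$ is not real, then $e\ge2kt\ge6$. If $v$ is real, then $b=a\ge1$ and $\mu\ge5$,
so $e\ge5$ and $T\ge5$.

In the exceptional case $v$ is not real, and it suffices to show that $t\ge3$. If
$\g_v=\sll(Y)$, then \eqref{exc} gives
\[a=\binom{\mu-2}{i-1},\qquad t=\binom{\mu-2}{i}+\binom{\mu-2}{i-2}.\]
As $a$ is odd, $\mu\ne4$, and for $\mu\ge5$ we have $t\ge4$. Finally let
$\g_v=\spp(Y)$. For even $i$ the module $W$ is orthogonal, so the symplectic module
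$E_1$ occurs in it with even multiplicity. Hence $i$ is odd and $3\le i\le\mu/2$. Then
every weight of $Y$ is a weight of $W$. At least four of these vanish on $h$, so
$t\ge4$.
\end{IEEEproof}

\begin{exam}
For two transmit antennas the least number of real symbols is $4T$ for even $T$, it is
$18$ for $T=3$, and it is $4T+5$ for odd $T\ge5$. At $T=5$, deleting rows from a
complex $5\times5$ code uses $50$ symbols. Placing a $2\times2$ code next to a
$2\times3$ code uses $26$. The optimum is $25$.
\end{exam}

\section{Constructing codes with a minimal number of symbols}
\label{constr}

We use Fischer's inequality: the determinant of a positive semidefinite block matrix
is at most the product of the determinants of its diagonal blocks.

\subsection{Attaining the bound of Theorem \ref{delay}}

The construction combines the row deletion and juxtaposition of \cite{EKPKL} with a
folding of rows. Let $(d,\mu,a)$ be admissible, and let $\OO$ be the order of Example
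\ref{order}. Given $Y\in\OO$, cut its first $2na/d$ rows into blocks of $n$ rows. For
$d=2$ call these blocks $Z_1,\dots,Z_a$. For $d=1$ call them
$P_1,Q_1,\dots,P_a,Q_a$ and put $Z_l=P_l+iQ_l$. Let $u$ consist of the remaining
$s=\mu-2na/d$ rows, and put
\[X=(Z_1\ \cdots\ Z_a)\in\M_{n\times a\mu}.\]
For $d=1$, replacing the rows $P_l,Q_l$ by $Z_l,\bar Z_l$ multiplies $|\det Y|$ by
$2^n$. Also $\det(Z_lZ_l^H)\le D_n(X)$. In both cases Fischer's inequality therefore
gives, for $Y\ne0$,
\begin{equation}\label{fischer}
1\le|\det Y|^2\le D_n(X)^{2a/d}\,\|u\|^{2s},
\end{equation}
where the last factor is omitted if $s=0$.

\begin{proposition}\label{build}
We have $N(n,n,T)\le\Phi(n,T)$.
\end{proposition}

\begin{IEEEproof}
For one triple, let $Y$ range over the elements whose coordinates in a fixed basis of
$\OO$ lie in $[0,L)$, and transmit $X/L$. This linear code has $d\mu^2$ symbols and
bounded diameter. By \eqref{fischer} its minimum determinant is at least
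$cL^{-ds/a-2n}=cL^{-d\mu/a}$. With $L=\lceil B^{a/(d\mu)}\rceil$ it has at least
$B^{a\mu}$ codewords and minimum determinant at least $c/B$.

Take a list of triples attaining $\Phi(n,T)$, and place their codewords side by side,
chosen independently. Adding columns cannot decrease $D_n$. So the resulting code has
bounded diameter, at least $B^T$ codewords, and minimum determinant at least $c/B$.
Now let $B\to\infty$.
\end{IEEEproof}

\subsection{One receive antenna}

The next two results show that the hypotheses of Theorem \ref{main} are needed. The
first uses the quaternionic codes of \cite{VHO}.

\begin{proposition}
For even $n$ we have $N(n,1,n)\le n^2$.
\end{proposition}

\begin{IEEEproof}
Take an order in a division algebra of index $n$ with center $\Q$ that is ramified at
infinity. It is a lattice of rank $n^2$ in $\M_{n\times n}$, made up of quaternionic
matrices. Their singular values come in equal pairs, so
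$1\le|\det X|\le D_1(X)\|X\|^{n-2}$ for $X\ne0$. With all $L_i=L$ we get
$\eta_1\ge cL^nL^{-2}L^{2-n}=c$.
\end{IEEEproof}

\subsection{Long delays}

\begin{proposition}\label{long}
Let $a\ge m$, $\mu=m(n+a-m)$, and $T=a\mu$. Then
\[2mT\le N(n,m,T)\le2mT\Bigl(1+\frac{n-m}{a}\Bigr).\]
\end{proposition}

\begin{IEEEproof}
The lower bound is Lemma \ref{limit} with $\ell=m$. The tensors of rank at most $m$ in
$\C^n\otimes\C^a$ form a cone of dimension $\mu$. So a generic linear map
$\beta:\C^n\otimes\C^a\to\C^\mu$ kills no nonzero tensor in this cone. Define
$n\times\mu$ matrices $B_l$ by $pB_l=\beta(p\otimes e_l)$ for row vectors $p$. For $Y$
in the order of Example \ref{order} with $d=2$ and index $\mu$, put
$X=(B_1Y\ \cdots\ B_aY)$.

Let $P$ be an $m\times n$ matrix with orthonormal rows, and stack $PB_1,\dots,PB_a$
into an $ma\times\mu$ matrix $B_P$. By the choice of $\beta$ its rows are independent.
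By compactness, $\det(B_PB_P^H)\ge c$ for all such $P$. Fischer's inequality and
\eqref{interlace} give, for $Y\ne0$,
\[\det(PXX^HP^H)^a\ge\det(B_PYY^HB_P^H)\ge cD_{ma}(Y)\ge c\|Y\|^{-2(\mu-ma)}.\]
With all $L_i=L$, the code thus has $D_m\ge cL^{2m-2\mu/a}$ on differences,
$|\CC|^{1/T}=L^{2\mu/a}$, and diameter at most $CL$. It is $m$-optimal and has
$2\mu^2=2T\mu/a$ symbols.
\end{IEEEproof}

\section{Infinite lattices and nonlinear codes}
\label{nonlinear}

Keeping only a fixed proportion of the codewords does not get around our bounds.

\begin{lemma}\label{expurgate}
Suppose that the codes in an $m$-optimal sequence are subsets, of proportion at least
$\theta>0$, of translates of linear codes with $N$ symbols. Then $N\ge N(n,m,T)$.
\end{lemma}

\begin{IEEEproof}
Let $\CC'$ be one of the codes and $S\subset\prod_i[0,L_i)$ its set of coefficient
vectors. Put $K=\lceil2^N/\theta\rceil$, and let $a\in\Z^N$ be nonzero with
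$K|a_i|<L_i$ for all $i$. The $K+1$ sets $S+ja$, $0\le j\le K$, lie in a box with at
most $2^N\prod_iL_i$ integer points, so two of them meet. Hence $j\sum_ia_iA_i$ is a
difference of two codewords of $\CC'$ for some $1\le j\le K$.

Now consider the linear code with the same matrices $A_i$ and alphabet sizes $\lceil
L_i/K\rceil$. Its diameter is at most that of $\CC'$, its minimum of $D_m$ is at least
$K^{-2m}$ times that of $\CC'$, and its size is at least $K^{-N}|\CC'|$. These linear
codes form an $m$-optimal sequence.
\end{IEEEproof}

We say that an infinite code has NVD if $D_n$ is bounded away from zero on the
differences of distinct codewords.

\begin{corollary}\label{divides}
Let $2\le n\le T$.

(a) A full lattice in $\M_{n\times T}$ with NVD exists if and only if $n$ divides $T$.

(b) If $n$ does not divide $T$, then no subset of positive upper density of a full
lattice has NVD.

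(c) For every $T$ there is a code of positive density in $\M_{n\times T}$ with NVD.
\end{corollary}

\begin{IEEEproof}
If $n$ divides $T$, place $T/n$ copies of the lattice of Example \ref{order} side by
side. Conversely, suppose that a subset of positive upper density of a full lattice
has NVD. Its intersections with suitable large boxes form an $n$-optimal sequence. By
Lemma \ref{expurgate} and Theorem \ref{delay}, $2nT\ge\Phi(n,T)$, so $n$ divides $T$ by
Lemma \ref{values}. This proves (a) and (b).

For (c) we use a cut-and-project set \cite{Mey}. Take the triple $(2,T,1)$, and keep
the matrices $X$ that come from those $Y\in\OO$ with $\|u\|\le1/2$. By \eqref{fischer},
distinct $Y$ give distinct $X$, and $D_n\ge1$ on all differences. The symmetric convex
body given by $\|X\|\le R$, $\|u\|\le1/2$ has volume $cR^{2nT}$. By Minkowski's theorem
in its counting form, it contains at least $c'R^{2nT}$ points of $\OO$ for some $c'>0$.
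\end{IEEEproof}

The number $N(n,m,T)$ also has a meaning for arbitrary codes. We use Freiman's $2^n$
theorem \cite{GT}, \cite[Ch.~5]{TaoVu} in the following form. Let $A$ be a finite subset
of a torsion-free abelian group with $|A+A|\le(2^N-\epsilon)|A|$. Then some proper
arithmetic progression of rank less than $N$ and size at most $|A|$ contains at least
$c(N,\epsilon)|A|$ points of $A$.

\begin{corollary}
Every $m$-optimal sequence of codes, linear or not, satisfies
\[\liminf_{j\to\infty}\frac{|\CC_j+\CC_j|}{|\CC_j|}\ge2^{N(n,m,T)},\]
and some sequence attains this bound.
\end{corollary}

\begin{IEEEproof}
A proper progression is a translate of a linear code. If the inequality failed,
Freiman's theorem would give an $m$-optimal sequence of subcodes contradicting Lemma
\ref{expurgate}. A linear code with $N$ symbols has $|\CC+\CC|\le2^N|\CC|$, which proves
the last claim.
\end{IEEEproof}

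\section{Concluding remarks and suggestions for further work}

We have found the least number of symbols of an optimal linear code in two situations:
at minimum delay with at least two receive antennas, and at any delay with $m=n$. In
both, division algebras attain the minimum, although the lower bounds assume no
algebraic structure. At minimum delay, a designer who wants fewer than $2n^2$ symbols
must accept a loss against the pigeonhole bound that is unbounded as the rate grows.

The proofs give no rate for this loss. A power saving in Corollary \ref{fixed} would show
that such lattices are not approximately universal in the sense of \cite{TV}, and we have
not proved this. Nor do our results exclude good performance at a fixed rate, or for one
particular fading distribution.

The value of $N(n,m,T)$ remains open for $2\le m<n<T$. Proposition \ref{long} gives
savings once $a>m$, and it would be interesting to find the shortest delay at which fewer
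than $2nT$ symbols suffice. The exact value for a single receive antenna is also open.
Finally, when $n$ does not divide $T$, one may ask for the densest of the aperiodic codes
in Corollary \ref{divides}.

\end{document}
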